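\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amssymb,bm}
\usepackage[all]{xy}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=red}
\numberwithin{equation}{section}

\newcommand{\bb}{\bm{b}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Affine cones and minimal models of generalized pairs}
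\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14C20, 14E05}

\begin{abstract}
We give a short proof of two theorems of Liu and Xie: an NQC lc generalized pair has a log minimal model or a Mori fiber space if its boundary contains an ample divisor, or if its boundary can be enlarged to a relatively trivial lc one. A slightly more general form of the second theorem follows from a direct induction on the dimension. The first theorem is obtained by applying this form over an affine cone and restricting to the zero section. The argument needs no Nakayama-Zariski decomposition, no Iitaka fibration, and no theory of log abundant generalized pairs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\mathbb C$, and all varieties are quasi-projective.

Two existence theorems support much of the minimal model program for lc pairs. One, due to Birkar and Hacon-Xu \cite{Bir12,HX13} and extended to real coefficients by Hashizume \cite{Has19}, treats pairs which become relatively trivial when the boundary is enlarged. The other, due to Hashizume-Hu \cite{HH20}, treats pairs with an ample divisor in the boundary. Liu and Xie proved the following versions for the \emph{generalized pairs} (\emph{g-pairs}) of Birkar-Zhang \cite{BZ16}.

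\begin{thm}[{\cite[Theorem 1.3]{LX25}}]\label{thm: ample}
Suppose that $(X,B,\Mm)/U$ and $(X,\Delta:=B+A,\Mm)/U$ are NQC lc g-pairs, where $A\geq 0$ is an ample$/U$ $\Rr$-divisor.
\begin{enumerate}
\item There is a log minimal model or a Mori fiber space of $(X,\Delta,\Mm)/U$.
\item When $\Mm_X$ is $\Rr$-Cartier, there is a good minimal model or a Mori fiber space of $(X,\Delta,\Mm)/U$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{LX25}}]\label{thm: trivial}
Suppose that $(X,B,\Mm)/U$ and $(X,B+A,\Mm)/U$ are NQC lc g-pairs, where $U$ is normal, $A\geq 0$, and $K_X+B+A+\Mm_X\sim_{\Rr,U}0$.
\begin{enumerate}
\item There is a log minimal model or a Mori fiber space of $(X,B,\Mm)/U$.
\item When $(X,B,\Mm)$ is $\Qq$-factorial dlt, every $(K_X+B+\Mm_X)$-MMP$/U$ with scaling of an ample$/U$ $\Rr$-divisor terminates.
\end{enumerate}
\end{thm}

The goal of this paper is a simpler proof of both theorems. We deduce them from the next statement, in which $(X,B+C,\Mm)$ is not required to be lc.

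\begin{thm}\label{thm: main}
Let $(X,B,\Mm)/U$ be an NQC lc g-pair with the following property.
\begin{itemize}
\item[$(*)$] There is an $\Rr$-Cartier $\Rr$-divisor $C\geq 0$ which contains no lc center of $(X,B,\Mm)$, such that $K_X+B+C+\Mm_X\sim_{\Rr,U}0$.
\end{itemize}
Then $(X,B,\Mm)/U$ has a log minimal model if $K_X+B+\Mm_X$ is pseudo-effective$/U$, and a Mori fiber space otherwise.
\end{thm}

Hypotheses of type $(*)$ occur in \cite{HH20,Has22}, and Theorem \ref{thm: main} is implicit in \cite[Sections 7, 8]{LX25}. Our main observation is that it implies Theorem \ref{thm: ample}(1). This matters because ampleness is lost on dlt models and along an MMP, whereas $(*)$ survives both, and survives adjunction as well. One can therefore run an induction on Theorem \ref{thm: main} itself.

In \cite{LX25} the induction is carried by log abundance. This requires the relative Nakayama-Zariski decomposition, a reduction along the Iitaka fibration, a termination theorem for log abundant g-pairs, and Hashizume's abundance theorem \cite[Theorem 3.5]{Has22}, which rests on the ACC for lc thresholds and the global ACC. We use none of these. For Theorems \ref{thm: ample}(1), \ref{thm: trivial} and \ref{thm: main} we quote only the general facts about g-pairs listed in Subsection \ref{subsec: known}. For the semi-ampleness in Theorem \ref{thm: ample}(2) we also quote Theorem \ref{thm: closure}, which is Hacon and Liu's version of \cite[Theorem 1.1]{HX13}. At the corresponding point \cite{LX25} quotes the later theorem \cite[Theorem 1.5]{HH20}, which we recover as the case $\Mm=\mathbf 0$.

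Several later papers are closely related. Tsakanikas and Xie \cite{TX24} removed the assumption on $\Mm_X$ from Theorem \ref{thm: ample}(2), with Theorem \ref{thm: ample}(1) as an input. Hu and Liu \cite{HuL26} proved Theorem \ref{thm: trivial}(1) without the NQC condition and with semi-ampleness. Their proof follows \cite{Has19} and also avoids the ACC, but passes through abundant g-pairs and gluing theory. For usual lc pairs with an ample divisor in the boundary, Hu and Huang \cite{HH26} showed that every MMP terminates, using the ACC and Hashizume's termination theorem for klt pairs with big boundary \cite{Has26}. The preprint \cite{OAI26} announces minimal models or Mori fiber spaces for all projective lc $\Qq$-g-pairs. The present proof does not depend on these works.

\medskip

\noindent\textit{Idea of the proof}. Theorem \ref{thm: main} is proved with established techniques.
\begin{itemize}
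\item If all lc centers dominate $U$, the canonical bundle formula produces a klt g-pair birational to $U$, and we lift its minimal model. Compare \cite{Bir12,BH14,Has19} and \cite[Section 4]{LX25}.
\item In general we write $K_X+B+\Mm_X\sim_{\Rr,U}G+H$ with $G$ supported on $\lfloor B\rfloor$, and run an MMP with scaling of $H$. It takes place inside $\lfloor B\rfloor$, so it ends by Shokurov's special termination. This device comes from \cite{BCHM10,Bir12,Has19}, and is also used in \cite[Section 6]{LX25}.
\end{itemize}
For Theorem \ref{thm: ample}, take an ample divisor $L$ on $X$. Let $p:Y\to X$ be the total space of $\Oo_X(-L)$, and let $Y\to Z$ contract the zero section $S$. As $S\sim -p^*L$, we can spend a little of $A$ to bring the coefficient of $S$ below $1$. Then $S$ contains no lc center and is anti-ample$/Z$, so $(*)$ holds over $Z$. Restriction to $S$ shows that the MMP on $X$ terminates. Cones are a classical link between local and global questions (cf. \cite[Section 3.1]{Kol13}), and Fujino and Gongyo \cite{FG17} use a similar passage to one dimension higher in their study of lc rings. We are not aware of an earlier use of this reduction for Theorem \ref{thm: ample}, even when $\Mm=\mathbf 0$.

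\medskip

\noindent\textit{Structure of the paper}. Section 2 states the quoted results and proves three short lemmas. Sections 3 and 4 contain the two ingredients of the induction. Section 5 describes the cone, and Section 6 proves the theorems above.

\section{Preliminaries}

Our terminology is that of \cite{KM98,HL23}. From now on all g-pairs are NQC. For a g-pair $(X,B,\Mm)/U$ we write
$$D:=K_X+B+\Mm_X,$$
and $D_Y$, $D_i$, $D'$ have the same meaning on $Y$, $X_i$, $X'$. A subvariety is \emph{horizontal} if it dominates $U$, and \emph{vertical} otherwise. A divisor \emph{contains} a subvariety if its support does.

The $\bb$-divisor formed by the pullbacks of an $\Rr$-Cartier $\Rr$-divisor $E$ is denoted by $\overline E$. A $\bb$-divisor is \emph{nef}$/U$ (resp. \emph{semi-ample}$/U$) if it equals $\overline E$ for a nef$/U$ (resp. semi-ample$/U$) $\Rr$-divisor $E$ on some model. Canonical divisors on birational models are chosen compatibly. Thus the log discrepancies of two birational g-pairs with the same nef part satisfy
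$$a(Q,Y,B_Y,\Mm)-a(Q,X,B,\Mm)=\mult_Q(\overline D-\overline{D_Y}).$$

As in \cite{LX25}, models are meant in the sense of Birkar-Shokurov. Let $(X,B,\Mm)/U$ be lc, let $\phi:X\dashrightarrow Y$ be a birational map$/U$, and let $B_Y$ be the sum of $\phi_*B$ and the reduced exceptional divisor of $\phi^{-1}$. Then $Y$ is a \emph{weak lc model} if $D_Y$ is nef$/U$ and $a(Q,X,B,\Mm)\leq a(Q,Y,B_Y,\Mm)$ for all $\phi$-exceptional prime divisors $Q$. It is a \emph{log minimal model} if in addition these inequalities are strict and $(Y,B_Y,\Mm)$ is $\Qq$-factorial dlt. A log minimal model is \emph{good} if $D_Y$ is semi-ample$/U$. Every lc g-pair has a $\Qq$-factorial dlt model \cite[Proposition 3.10]{HL22}. A log minimal model or Mori fiber space reached by an MMP from a dlt model is also one for the original g-pair.

We recall two elementary properties of the MMP. First, on a $\Qq$-factorial variety, a finite $D$-MMP is a $(D+tH)$-MMP for any given $H$ and all $|t|\ll 1$. Second, let $X\to Z\leftarrow X^+$ be a step of a $D$-MMP, and let $\Sigma\subset Z$ be the image of the exceptional locus of $X\to Z$. The step is an isomorphism over $Z\setminus\Sigma$, and by the negativity lemma \cite[Lemma 3.39]{KM98}, on any common resolution
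\begin{equation}\label{eq: step}
\overline D-\overline{D^+}\ \text{ is effective, with support equal to the preimage of }\Sigma.
\end{equation}
Hence the lc centers on $X^+$ are the strict transforms of those lc centers on $X$ which do not map into $\Sigma$. In particular a $D$-MMP preserves $(*)$. So does passing to a dlt model.

\subsection{Known results on generalized pairs}\label{subsec: known}

\begin{lem}[{\cite[Lemma 3.8, Theorem 3.14, Lemma 3.15]{HL23}}]\label{lem: models}
Let $(X,B,\Mm)/U$ be an lc g-pair.
\begin{enumerate}
\item If $Y$ is a weak lc model, then $\overline D-\overline{D_Y}$ is effective and has trace $0$ on $Y$. Moreover, $(X,B,\Mm)/U$ then has a log minimal model.
\item Let $\phi:X\dashrightarrow X'$ be a birational contraction$/U$ such that $(X',\phi_*B,\Mm)/U$ is a g-pair and $\overline D\geq\overline{D'}$. If one of the two g-pairs has a log minimal model, then so does the other.
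\end{enumerate}
\end{lem}

The reference gives (2) for morphisms. The general case follows by comparing both g-pairs with a common log resolution, whose boundary is the strict transform of $B$ plus the reduced exceptional divisor over $X$.

For a contraction $X\to U$, a divisor $N$ on $X$ is \emph{very exceptional}$/U$ if it is vertical and every prime divisor on $U$ is the image of a prime divisor on $X$ which is not a component of $N$.

\begin{lem}\label{lem: mmp}
Let $(X,B,\Mm)/U$ be a $\Qq$-factorial dlt g-pair. One can run a $D$-MMP$/U$, and its steps preserve the $\Qq$-factorial dlt property \cite[Section 3]{HL22}. In {\rm(1)--(3)} we consider any such MMP with scaling of an ample$/U$ $\Rr$-divisor.
\begin{enumerate}
\item {\rm(\cite[Lemma 4.4(1)]{BZ16}, \cite[Theorem 4.1]{HL22}, \cite[Theorem 2.24]{HL23})} If $D$ is not pseudo-effective$/U$, the MMP ends with a Mori fiber space. If a log minimal model exists, it ends with one. If it is infinite, its scaling numbers tend to $0$.
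\item {\rm(\cite{BCHM10}, \cite[Lemma 4.4(2)]{BZ16})} If $(X,B,\Mm)$ is klt and $X\to U$ is birational, the MMP ends with a log minimal model.
\item {\rm(\cite[Proposition 3.9]{HL22})} Suppose that $D$ is pseudo-effective$/U$ and $D\sim_{\Rr,U}N_1-N_2$, where $N_1,N_2\geq0$ have no common component and $N_1$ is very exceptional$/U$. Then the MMP contracts $N_1$ in finitely many steps.
\item {\rm(\cite[Lemma 3.21]{HL22})} Suppose that $D$ is nef$/U$ and that $(X,B+H,\Mm)$ is an lc g-pair, where $H$ need not be effective. Then for $0<\epsilon\ll1$, all steps of every $(D+\epsilon H)$-MMP$/U$ are $D$-trivial.
\end{enumerate}
\end{lem}

\begin{lem}[Adjunction, {\cite[Lemma 2.9, Proposition 2.10]{HL22}}]\label{lem: adjunction}
Let $S$ be an lc center of a $\Qq$-factorial dlt g-pair $(X,B,\Mm)/U$. Then $S$ is normal, and adjunction defines a dlt g-pair $(S,B_S,\Mm^S)/U$ with $D_S=D|_S$, where $\Mm^S$ is the restriction of $\Mm$. Its lc centers are the lc centers of $(X,B,\Mm)$ properly contained in $S$. The coefficients of $B_S$ lie in a DCC set which depends only on $\Mm$ and on the coefficients of $B$.
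\end{lem}

\begin{thm}[Canonical bundle formula, {\cite[Theorem 2.20]{FS23}, \cite[Theorem 2.23]{JLX22}}]\label{thm: cbf}
Let $(X,\Delta,\Mm)/U$ be a g-pair which is lc over the generic point of $U$. Suppose that $X\to U$ is a contraction and $K_X+\Delta+\Mm_X\sim_{\Rr,U}0$. Then there is a g-pair $(U,\Theta,\Mm^U)/U$ with the following property. For every prime divisor $P$ on a model $V$ of $U$, the number $a(P,U,\Theta,\Mm^U)$ is the lc threshold, over the generic point of $P$, of the pullback of $P$ with respect to a crepant model of $(X,\Delta,\Mm)$ which maps to $V$.
\end{thm}

The last quoted result is needed only for Theorem \ref{thm: ample}(2).

\begin{thm}[{\cite[Theorem 1.1]{HL23}}]\label{thm: closure}
Let $(X,B,\Mm)/U$ be an lc g-pair with $U$ normal, and let $X^0$ be the preimage of a non-empty open set $U^0\subset U$. Suppose that the g-pair has a good minimal model over $U^0$, that every lc center meets $X^0$, and that $\Mm$ descends to $X^0$ with $\Mm_{X^0}\sim_{\Rr,U^0}0$. Then $(X,B,\Mm)/U$ has a good minimal model.
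\end{thm}

\subsection{Positive parts}

We compare weak lc models by means of Fujita's notion of positive part.

\begin{defn}
Let $X\to U$ be projective and $E$ an $\Rr$-Cartier $\Rr$-divisor on $X$. If there is a largest nef$/U$ $\bb$-divisor which is $\leq\overline E$, we denote it by $\PP(E/U)$.
\end{defn}

\begin{lem}\label{lem: positive}
If $Y$ is a weak lc model of an lc g-pair $(X,B,\Mm)/U$, then $\PP(D/U)=\overline{D_Y}$.
\end{lem}
\begin{proof}
By Lemma \ref{lem: models}(1), $\overline{D_Y}\leq\overline D$, and both have the same trace on $Y$. If $\QQ\leq\overline D$ is nef$/U$, then $\overline{D_Y}-\QQ$ is anti-nef$/Y$ and has effective trace on $Y$. It is effective by the negativity lemma.
\end{proof}

\begin{lem}\label{lem: affine}
Let $H$ be an $\Rr$-divisor, not necessarily effective. Suppose that $(X,B+tH,\Mm)/U$ is a $\Qq$-factorial dlt g-pair with a log minimal model for all $0\leq t\ll1$. Then there are $\epsilon>0$ and a finite $(D+\epsilon H)$-MMP$/U$ whose output is a weak lc model of $(X,B+tH,\Mm)/U$ for every $t\in[0,\epsilon]$. If $D$ is nef$/U$, its steps are $D$-trivial. In all cases, $\PP((D+tH)/U)$ is an affine function of $t\in[0,\epsilon]$.
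\end{lem}
\begin{proof}
By Lemma \ref{lem: mmp}(1), some $D$-MMP$/U$ ends with a model $X'$ on which $D'$ is nef$/U$. For small $\epsilon$, it is a $(D+tH)$-MMP for all $t\in[0,\epsilon]$. By Lemmas \ref{lem: models}(2) and \ref{lem: mmp}(1), some $(D'+\epsilon H')$-MMP$/U$ ends with a log minimal model $Y$. Its steps are $D'$-trivial by Lemma \ref{lem: mmp}(4). Thus $D_Y$ and $D_Y+\epsilon H_Y$ are nef$/U$, and $\overline{D_Y+tH_Y}\leq\overline{D+tH}$ for $t\in[0,\epsilon]$. The last assertion follows from Lemma \ref{lem: positive}.
\end{proof}

Suppose that $H\geq0$, and that for some $\lambda_{-1}>0$ the g-pair $(X,B+\lambda_{-1}H,\Mm)$ is lc and $D+\lambda_{-1}H$ is nef$/U$. Consider a $D$-MMP$/U$ $X=X_0\dashrightarrow X_1\dashrightarrow\cdots$ with scaling of $H$, with scaling numbers
$$\lambda_i:=\inf\{t\geq0\mid D_i+tH_i\text{ is nef}/U\}.$$
For $t\in[\lambda_i,\lambda_{i-1}]$, the variety $X_i$ is a weak lc model of $(X,B+tH,\Mm)/U$. Therefore
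\begin{equation}\label{eq: scaling}
\PP((D+tH)/U)=\overline{D_i}+t\overline{H_i}\qquad\text{for }t\in[\lambda_i,\lambda_{i-1}].
\end{equation}
By \eqref{eq: step}, $\overline{D_i}$ decreases strictly at each step. We will play this against the following remark.

\begin{lem}\label{lem: stationary}
Let $\lambda_0\geq\lambda_1\geq\cdots$ be a real sequence which converges to a limit that it does not attain. Let $\DD_0\geq\DD_1\geq\cdots$ and $\HH_0,\HH_1,\dots$ be $\bb$-divisors. Suppose that there are $\bb$-divisors $\DD,\HH$ with $\DD_i+t\HH_i=\DD+t\HH$ for all $i\gg0$ and $t\in[\lambda_i,\lambda_{i-1}]$. Then $\DD_i=\DD$ for $i\gg0$.
\end{lem}
\begin{proof}
Infinitely many of the intervals have positive length, so $\DD_i=\DD$ for infinitely many $i$. Now use monotonicity.
\end{proof}

\section{Generalized pairs with horizontal lc centers}

\begin{prop}\label{prop: horizontal}
Let $(X,B,\Mm)/U$ be an lc g-pair such that $\pi:X\to U$ is a contraction and every lc center is horizontal. Suppose that $D\sim_{\Rr,U}-C$ for a vertical $\Rr$-divisor $C\geq0$. Then $(X,B,\Mm)/U$ has a log minimal model.
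\end{prop}

\begin{proof}
\noindent\textbf{Step 1}. We construct a klt g-pair birational to $U$.

Let $(U,\Theta,\Mm^U)/U$ be given by Theorem \ref{thm: cbf} for $(X,B+C,\Mm)$. Choose a resolution $\mu:V\to U$, with crepant pullback $(V,\Theta_V,\Mm^U)$, such that
\begin{itemize}
\item[(i)] $\Mm^U$ descends to $V$, and some snc divisor $\Xi$ contains $\Supp\Theta_V$, $\Exc(\mu)$ and $\mu^{-1}(\pi(\Supp C))$, and
\item[(ii)] every vertical prime divisor on $X$ dominates a prime divisor on $V$.
\end{itemize}
Condition (ii) holds once $V$ dominates a flattening of $\pi$ \cite{RG71}, since the main component of $X\times_UV$ is then equidimensional over $V$.

Let $h:W\to X$ be a log resolution of $(X,B+C)$ to which $\Mm$ descends and which has a morphism $g:W\to V$. Write
$$D_W=K_W+B_W+\Mm_W=h^*D+F,$$
where $B_W,F\geq0$ have no common component. Then $F$ is $h$-exceptional, and $(W,B_W)$ is a log smooth lc pair whose lc centers are horizontal.

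For a prime divisor $P$ on $V$, let $\gamma_P$ be the largest real number such that $F-h^*C-\gamma_Pg^*P$ is effective over the generic point $\eta_P$ of $P$. If $P\not\subset\Xi$, then $C$ vanishes over $\eta_P$ and $P$ is dominated by a divisor on $X$, so $\gamma_P=0$. Put
$$\Gamma:=\sum_P\gamma_PP,\qquad R:=F-h^*C-g^*\Gamma,\qquad B_V:=\Theta_V+\Gamma.$$
By construction, for every $P$,
\begin{itemize}
\item[(iii)] $R$ is effective over $\eta_P$, and some prime divisor with image $P$ is not a component of $R$.
\end{itemize}

The crepant pullback of $(X,B+C,\Mm)$ to $W$ has boundary part $B_W-R-g^*\Gamma$. Hence $\mult_PB_V=1-s_P$, where $s_P$ is the lc threshold of $g^*P$ with respect to $(W,B_W-R)$ over $\eta_P$. Since $(W,B_W)$ has no vertical lc center, the first half of (iii) gives $s_P>0$. The second half gives $s_P\leq1$. As $\Supp B_V\subset\Xi$, the g-pair $(V,B_V,\Mm^U)/U$ is klt, and
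$$K_V+B_V+\Mm^U_V\sim_{\Rr,U}\Gamma.$$
By Lemma \ref{lem: mmp}(2), there is a finite $\Gamma$-MMP$/U$ $V\dashrightarrow V'$ after which the strict transform $\Gamma'$ of $\Gamma$ is nef$/U$.

\medskip

\noindent\textbf{Step 2}. We compare $D_W$ with the pullback of $\Gamma'$.

Let $\nu:W'\to W$ be a log resolution of $(W,B_W)$ which maps to $V'$. Write $K_{W'}+B_{W'}=\nu^*(K_W+B_W)+F'$, where $B_{W'},F'\geq0$ have no common component. We replace $W,B_W,F,R$ by $W',B_{W'},\nu^*F+F',\nu^*R+F'$. This preserves (iii) and the displayed formulas for $D_W$ and $R$, and $F$ remains effective and $h$-exceptional. So we may assume that there is a morphism $g':W\to V'$. Set
$$N:=F-h^*C-g'^*\Gamma'=R+(g^*\Gamma-g'^*\Gamma').$$
Then
\begin{equation}\label{eq: decomposition}
D_W\sim_{\Rr,U}g'^*\Gamma'+N.
\end{equation}
The divisor $g^*\Gamma-g'^*\Gamma'$ is effective, and it vanishes over the points of codimension at most one of $V'$. By (iii), the vertical part of $N$ is therefore very exceptional$/V'$. The horizontal part of $N$ is the horizontal part $F^h$ of $F$.

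By (ii) and (iii) we have $h_*R\geq0$, hence $h_*(N-F)\geq0$. Moreover $-(N-F)=h^*C+g'^*\Gamma'$ is nef$/X$. The negativity lemma gives $N\geq F\geq0$.

\medskip

\noindent\textbf{Step 3}. We contract $N$.

Let $X'$ be the normalized graph of $X\dashrightarrow V'$. It agrees with $X$ over the generic point of $U$, so $F^h$ is exceptional over $X'$. Subtracting from $F$ the pullback of a sufficiently large effective Cartier divisor on $U$, we get $D_W\sim_{\Rr,X'}F^h-N_2$ with $N_2\geq0$ vertical. By Lemma \ref{lem: mmp}(3), finitely many steps of a $D_W$-MMP$/X'$ contract $F^h$.

These steps are over $V'$, so by \eqref{eq: decomposition} they contract only components of $N$. What remains of $N$ is thus effective and very exceptional$/V'$. By Lemma \ref{lem: mmp}(3) again, finitely many further steps over $V'$ contract it. On the resulting model $Y$, the divisor $D_Y$ is $\Rr$-linearly equivalent$/U$ to the pullback of $\Gamma'$, so it is nef$/U$. Hence $Y$ is a weak lc model of $(W,B_W,\Mm)/U$, and Lemma \ref{lem: models} finishes the proof.
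\end{proof}

\section{Special termination}

Step 1 below is Shokurov's counting argument (see \cite{Fuj07}; for this form of it, cf. \cite[Lemma 4.1]{HH26}). In Step 2, positive parts replace the usual lifting of the flips to dlt models.

\begin{prop}\label{prop: special}
Assume Theorem \ref{thm: main} in dimensions less than $n$. Let $(X,B,\Mm)/U$ be a $\Qq$-factorial dlt g-pair of dimension $n$ which satisfies $(*)$. Consider an infinite $D$-MMP$/U$ with scaling of $H\geq0$, with steps $X_i\to Z_i\leftarrow X_{i+1}$, whose scaling numbers $\lambda_i$ tend to $0$. Then for $i\gg0$ the exceptional locus of $X_i\to Z_i$ is disjoint from $\lfloor B_i\rfloor$.
\end{prop}

\begin{proof}
The hypotheses are unaffected by discarding finitely many steps, and we do so freely. Let $\Sigma_i\subset Z_i$ be the image of the exceptional locus. By \eqref{eq: step}, the number of lc centers drops whenever one of them maps into $\Sigma_i$. So we may assume that this never happens. Every lc center $S_0$ on $X_0$ then has strict transforms $S_i$ on all $X_i$, and all lc centers on $X_i$ arise in this way.

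We show by induction on $\dim S_0$ that the image of $S_i$ in $Z_i$ misses $\Sigma_i$ for $i\gg0$. This is clear if $S_0$ is a point. Otherwise, we may assume that all steps are isomorphisms near the lc centers properly contained in $S_0$. Let $(S_i,B_{S_i},\Mm^S)/U$ be given by Lemma \ref{lem: adjunction}, and write $a_i(Q):=a(Q,S_i,B_{S_i},\Mm^S)$. Take a common resolution of $X_i$ and $X_{i+1}$ which is an isomorphism at the generic point of $S_i$, and restrict \eqref{eq: step} to the strict transform of $S_i$. We find that
\begin{equation}\label{eq: restricted}
\overline{D_{S_i}}-\overline{D_{S_{i+1}}}\ \text{ is effective, with support equal to the preimage of }\Sigma_i.
\end{equation}
It is therefore enough to show that $\overline{D_{S_i}}$ is independent of $i\gg0$.

\medskip

\noindent\textbf{Step 1}. We show that for $i\gg0$ no prime divisor on $S_{i+1}$ maps into $\Sigma_i$.

If $Q$ is such a divisor for some $i$, then \eqref{eq: restricted} gives
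$$a_0(Q)\leq a_i(Q)<a_{i+1}(Q)=1-\mult_QB_{S_{i+1}}\leq1.$$
The center of $Q$ on $S_0$ is not contained in $\Nklt(S_0,B_{S_0},\Mm^S)$, because all steps are isomorphisms near this set. Only finitely many $Q$ with $a_0(Q)<1$ have a center meeting the klt locus; this is \cite[Proposition 2.36]{KM98}, applied on a log resolution to which $\Mm^S$ descends. For a fixed $Q$, the coefficients $\mult_QB_{S_{i+1}}$ at the indices in question decrease strictly, and they lie in a DCC set by Lemma \ref{lem: adjunction}. So each $Q$ occurs for only finitely many $i$, as required.

\medskip

\noindent\textbf{Step 2}. By Step 1, we may assume that $X_i\dashrightarrow X_0$ is an isomorphism at every codimension one point of $S_i$, for all $i$. Since $(X_i,B_i+\lambda_iH_i,\Mm)$ is lc and $\lambda_i>0$, the divisor $H_i$ contains no lc center of $(X_i,B_i,\Mm)$. Put $H_{S_i}:=H_i|_{S_i}\geq0$. Then $S_0\dashrightarrow S_i$ is a birational contraction which sends $B_{S_0}$ to $B_{S_i}$ and $H_{S_0}$ to $H_{S_i}$. Also $(S_0,B_{S_0}+tH_{S_0},\Mm^S)$ is lc for $0\leq t\ll1$.

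Let $i\gg0$ and $t\in[\lambda_i,\lambda_{i-1}]$. The divisor $D_i+tH_i$ is nef$/U$ and $\overline{D_i+tH_i}\leq\overline{D_0+tH_0}$. Restricting both statements, we see that $S_i$ is a weak lc model of $(S_0,B_{S_0}+tH_{S_0},\Mm^S)/U$. Thus
\begin{equation}\label{eq: on S}
\PP((D_{S_0}+tH_{S_0})/U)=\overline{D_{S_i}}+t\overline{H_{S_i}}.
\end{equation}
As $\lambda_i\to0$, this g-pair has a log minimal model for all $0<t\ll1$, and $D_{S_0}$ is pseudo-effective$/U$.

By Lemma \ref{lem: adjunction}, $(S_0,B_{S_0},\Mm^S)/U$ satisfies $(*)$ with the divisor $C|_{S_0}$. By Theorem \ref{thm: main} in dimension $\dim S_0<n$, there is a log minimal model for $t=0$ as well. Now apply Lemma \ref{lem: affine} to a dlt model of $(S_0,B_{S_0},\Mm^S)$ and to the pullback of $H_{S_0}$, which contains no lc center. It shows that the left side of \eqref{eq: on S} is affine in $t$ for $0\leq t\ll1$. By Lemma \ref{lem: stationary}, $\overline{D_{S_i}}$ is independent of $i\gg0$.
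\end{proof}

\section{Reduction via affine cones}\label{sec: cone}

Let $\pi:X\to U$ be a contraction of normal varieties, $L$ an ample$/U$ Cartier divisor on $X$, and $f:X'\to X$ a projective birational morphism with $X'$ normal. Define
$$Y:=\Spec_{X'}\bigoplus_{k\geq0}\Oo_{X'}(kf^*L),\qquad Z:=\Spec_U\bigoplus_{k\geq0}\pi_*\Oo_X(kL).$$
Let $p:Y\to X'$ be the projection and $S\cong X'$ its zero section, and regard $U$ as the vertex section of the normal variety $Z$. We have a commutative diagram
$$\xymatrix{
S\ar@{^{(}->}[r]\ar[d] & Y\ar[r]^{p}\ar[d] & X'\ar[d]^{\pi\circ f}\\
U\ar@{^{(}->}[r] & Z\ar[r] & U.
}$$
The following facts are standard (\cite[\S8.8]{EGA}, \cite[Section 3.1]{Kol13}). The morphism $Y\to Z$ is projective and birational. If $f$ is the identity, it induces $Y\setminus S\cong Z\setminus U$. The morphism $Y\to X'\times_UZ$ is finite, so $p^*$ sends ample$/U$ divisors to ample$/Z$ divisors. Finally $S\sim-p^*f^*L$, and we may take $K_Y=p^*K_{X'}-S$.

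A $\bb$-divisor $\QQ$ which descends to a model $W$ of $X'$ has a pullback $p^*\QQ$, which descends to $Y\times_{X'}W$. If $\QQ$ is nef$/U$, then $p^*\QQ$ is nef$/Z$.

\begin{lem}\label{lem: cone}
Let $(X',B',\Mm)/U$ be an lc g-pair. Let $A$ and $D$ be $\Rr$-Cartier $\Rr$-divisors on $X$ such that $A$ is ample$/U$ and
$$K_{X'}+B'+\Mm_{X'}+f^*A=f^*D.$$
Fix $\epsilon\in(0,1)$ such that $A-\epsilon L$ is ample$/U$, and put
$$B_Y:=p^*B'+(1-\epsilon)S,\qquad \Mm^Y:=p^*\Mm+\overline{p^*f^*A+\epsilon S}.$$
\begin{enumerate}
\item $(Y,B_Y,\Mm^Y)/Z$ is an NQC lc g-pair with $K_Y+B_Y+\Mm^Y_Y=p^*f^*D$. Its lc centers are the preimages of those of $(X',B',\Mm)$. It is $\Qq$-factorial dlt if $(X',B',\Mm)$ is.
\item $(Y,B_Y,\Mm^Y)/Z$ satisfies $(*)$.
\end{enumerate}
\end{lem}
\begin{proof}
The divisor $p^*f^*A+\epsilon S\sim_{\Rr}p^*f^*(A-\epsilon L)$ is ample$/Z$, so $\Mm^Y$ is NQC$/Z$. The formula in (1) follows from $K_Y+S=p^*K_{X'}$. The second summand of $\Mm^Y$ descends to $Y$, so it does not affect log discrepancies. Without it, the g-pair is Zariski locally the product of $(X',B',\Mm)$ and the klt pair $(\mathbb A^1,(1-\epsilon)\{0\})$. This proves (1).

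Choose $m>0$ such that $mL-D$ is ample$/U$. Choose $0\leq T\sim_{\Rr,U}mL-D$ which contains none of the images in $X$ of the lc centers of $(X',B',\Mm)$. By (1),
$$C:=mS+p^*f^*T$$
contains no lc center of $(Y,B_Y,\Mm^Y)$. Since $p^*f^*D+C\sim_{\Rr,Z}m(S+p^*f^*L)\sim0$, we get (2).
\end{proof}

Let $\PP$ be a $\bb$-divisor with $\mult_S\PP=0$ which descends to a resolution $\tilde Y$ of $Y$. We may assume that the strict transform $\tilde S$ of $S$ is smooth, and we define a $\bb$-divisor over $X'$ by $\PP|_S:=\overline{\PP_{\tilde Y}|_{\tilde S}}$. This operation is linear, preserves inequalities, and satisfies $(p^*\QQ)|_S=\QQ$. Since $S\to Z$ factors through $U$, it sends nef$/Z$ (resp. semi-ample$/Z$) $\bb$-divisors to nef$/U$ (resp. semi-ample$/U$) ones.

\begin{lem}\label{lem: restriction}
Let $E$ be an $\Rr$-Cartier $\Rr$-divisor on $X'$ such that $\QQ:=\PP(E/U)$ and $\PP:=\PP(p^*E/Z)$ exist. Then $\mult_S\PP=0$ and $\PP|_S=\QQ$.
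\end{lem}
\begin{proof}
The maximality of $\PP$ gives $p^*\QQ\leq\PP\leq\overline{p^*E}$. The outer terms have multiplicity $0$ along $S$, hence so does $\PP$. Restricting, we obtain $\QQ\leq\PP|_S\leq\overline E$. As $\PP|_S$ is nef$/U$, the maximality of $\QQ$ gives $\PP|_S=\QQ$.
\end{proof}

\section{Proof of the main theorems}

In each proof we replace $U$ by the Stein factorization of $\pi:X\to U$, so that $\pi$ is a contraction.

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $D$ is not pseudo-effective$/U$, apply Lemma \ref{lem: mmp}(1) to a dlt model. Assume that $D$ is pseudo-effective$/U$. Then $-C$ is pseudo-effective$/U$, so $C$ is vertical. We argue by induction on $\dim X$, the case of a point being trivial.

\medskip

\noindent\textbf{Step 1}. We show that, after passing to a dlt model, there are vertical $\Rr$-divisors $G,H\geq0$ and a number $t_0>0$ such that
\begin{itemize}
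\item[(a)] $D\sim_{\Rr,U}G+H$ and $t_0G\leq\lfloor B\rfloor$,
\item[(b)] $(X,B+t_0H,\Mm)$ is $\Qq$-factorial dlt, and
\item[(c)] $(X,B,\Mm)/U$ satisfies $(*)$, and $G$ contains all its vertical lc centers.
\end{itemize}

Choose an effective Cartier divisor $\Lambda$ on $U$ such that $\pi^*\Lambda\geq2C$ and $\pi^*\Lambda$ contains all vertical lc centers. Then $E:=\pi^*\Lambda-C\geq\frac12\pi^*\Lambda$ and $E\sim_{\Rr,U}D$. Let $h:W\to X$ be a log resolution of $(X,B+E)$ to which $\Mm$ descends, and put $B_W:=h^{-1}_*B+\Exc(h)$. Write $h^*E=G_W+H_W$, where $G_W$ is the part supported on $\lfloor B_W\rfloor$. Then $(W,B_W+tH_W,\Mm)$ is dlt for $0\leq t\ll1$.

The divisor $D_W-h^*D$ is effective and exceptional. By Lemma \ref{lem: mmp}(3), a finite $D_W$-MMP$/X$ leads to a dlt model of $(X,B,\Mm)$. It is also a $(D_W+tH_W)$-MMP for $0\leq t\ll1$. We replace $X$ by this dlt model, and let $G,H$ be the strict transforms of $G_W,H_W$. Then (a) and (b) hold for small $t_0$, and $(*)$ is preserved. The pullback $G+H$ of $E$ contains every vertical lc center, while $H$ contains no lc center by (b). This gives (c).

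\medskip

\noindent\textbf{Step 2}. We find a model on which to start the MMP with scaling of $H$.

Let $t\in(0,t_0]$ and $s:=\frac{t}{1+t}$. By (a) and (c), $(X,B-sG,\Mm)$ is a dlt g-pair whose lc centers are horizontal, and $D-sG\sim_{\Rr,U}-(C+sG)$. By Proposition \ref{prop: horizontal} and Lemma \ref{lem: mmp}(1), some $(D-sG)$-MMP$/U$ $X\dashrightarrow Y_t$ ends with a log minimal model. Since
$$(1+t)(D-sG)\sim_{\Rr,U}D+tH,$$
this is also a $(D+tH)$-MMP, and $Y_t$ is a log minimal model of $(X,B+tH,\Mm)/U$.

The map $X\dashrightarrow Y_t$ contracts only components of $G+H$. So there is a sequence $t_0\geq t_1>t_2>\cdots$ tending to $0$ along which the set of contracted divisors is constant. Put $X_0:=Y_{t_1}$. Each $Y_{t_k}$ is isomorphic to $X_0$ in codimension one, hence is a weak lc model of $(X_0,B_0+t_kH_0,\Mm)/U$. By Lemma \ref{lem: positive},
\begin{equation}\label{eq: compare}
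\PP((D_0+t_kH_0)/U)=\PP((D+t_kH)/U)\leq\overline{D+t_kH}\qquad\text{for all }k\geq1.
\end{equation}

Conditions (a)--(c) hold on $X_0$, with $t_1$ in place of $t_0$. For (c), note that an lc center of $(X_0,B_0,\Mm)$ is one of $(X_0,B_0+t_1H_0,\Mm)$. By \eqref{eq: step}, $X_0\dashrightarrow X$ is an isomorphism at its generic point, and so sends it to an lc center of $(X,B,\Mm)$. The first paragraph of this step therefore applies to $X_0$, and $(X_0,B_0+tH_0,\Mm)/U$ has a log minimal model for all $t\in(0,t_1]$.

\medskip

\noindent\textbf{Step 3}. We construct a terminating $D_0$-MMP$/U$ with scaling of $H_0$, where $\lambda_{-1}:=t_1$.

Suppose that we have reached $X_i$, that $\lambda_i>0$, and that $\lambda_j>\lambda_i$ for $0\leq j<i$. For $t\in(0,\lambda_i]$, the map $X_0\dashrightarrow X_i$ is a $(D_0+tH_0)$-MMP. So $(X_i,B_i+tH_i,\Mm)/U$ is dlt, and it has a log minimal model by Lemma \ref{lem: models}(2). Apply Lemma \ref{lem: affine} to $(X_i,B_i+\lambda_iH_i,\Mm)$ and the divisor $-H_i$. We get finitely many steps which are $(D_i+\lambda_iH_i)$-trivial and $H_i$-positive. They are steps of a $D_i$-MMP with scaling of $H_i$, and after them the scaling number is smaller than $\lambda_i$. We repeat this as long as the scaling number is positive.

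Suppose that the resulting MMP is infinite. Then $\lambda:=\lim\lambda_i$ is not attained. If $\lambda>0$, Lemma \ref{lem: affine} shows that $\PP((D_0+tH_0)/U)$ is affine on some interval $[\lambda,\lambda+\epsilon]$. By \eqref{eq: scaling} and Lemma \ref{lem: stationary}, $\overline{D_i}$ is then eventually constant, contrary to \eqref{eq: step}. Thus $\lambda=0$. Every curve $\ell$ contracted in the $i$-th step satisfies
$$G_i\cdot\ell=D_i\cdot\ell-H_i\cdot\ell<0,$$
so $\ell\subset\Supp G_i\subset\lfloor B_i\rfloor$. This contradicts Proposition \ref{prop: special}.

\medskip

\noindent\textbf{Step 4}. The MMP therefore ends with a model $X_m$ such that $\lambda_m=0<\lambda_{m-1}$. By \eqref{eq: scaling} and \eqref{eq: compare}, $\overline{D_m+t_kH_m}\leq\overline{D+t_kH}$ for $k\gg0$. In the limit, $\overline{D_m}\leq\overline D$. As $X\dashrightarrow X_m$ is a birational contraction and $D_m$ is nef$/U$, the variety $X_m$ is a weak lc model of $(X,B,\Mm)/U$. We conclude by Lemma \ref{lem: models}.
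\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: trivial}]
The divisor $A$ is $\Rr$-Cartier. It contains no lc center of $(X,B,\Mm)$, because $(X,B+A,\Mm)$ is lc. So $(*)$ holds with $C=A$, and Theorem \ref{thm: main} gives (1). Part (2) follows from Theorem \ref{thm: main} and Lemma \ref{lem: mmp}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ample}]
Here we put $D:=K_X+\Delta+\Mm_X$. Let $f:(X',\Delta',\Mm)\to X$ be a dlt model of $(X,\Delta,\Mm)$, so that $D'=f^*D$. Choose an ample$/U$ $\Rr$-divisor $H\geq0$ on $X'$ such that $(X',\Delta'+H,\Mm)$ is lc and $D'+H$ is nef$/U$. Run a $D'$-MMP$/U$ with scaling of $H$,
\begin{equation}\label{eq: last mmp}
X'=X_0\dashrightarrow X_1\dashrightarrow\cdots.
\end{equation}
For (1), it suffices to show that this MMP terminates.

Since $A\leq\Delta$ and $\Delta'$ contains all $f$-exceptional divisors, $B':=\Delta'-\delta f^*A$ is effective for some $\delta>0$. Fix an ample$/U$ Cartier divisor $L$ on $X$, and apply Lemma \ref{lem: cone} to $(X',B',\Mm)$ and $\delta A$. We obtain a $\Qq$-factorial dlt g-pair $(Y,B_Y,\Mm^Y)/Z$ with $D_Y=p^*D'$ which satisfies $(*)$. As $Y\to Z$ is birational, $D_Y$ is pseudo-effective$/Z$. By Theorem \ref{thm: main} and Lemma \ref{lem: mmp}(1), a $D_Y$-MMP$/Z$ with scaling of the ample$/Z$ divisor $p^*H$ ends with a log minimal model. By \eqref{eq: scaling} for its last model,
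$$\PP_t:=\PP(p^*(D'+tH)/Z)$$
exists and is affine in $t$ for $0\leq t\ll1$.

Suppose that \eqref{eq: last mmp} is infinite. Its scaling numbers $\lambda_i$ are then positive, and they tend to $0$ by Lemma \ref{lem: mmp}(1). By \eqref{eq: scaling} and Lemma \ref{lem: restriction},
$$\overline{D_i}+t\overline{H_i}=\PP_t|_S\qquad\text{for }i\gg0\text{ and }t\in[\lambda_i,\lambda_{i-1}].$$
The right side is affine in $t$, so $\overline{D_i}$ is eventually constant by Lemma \ref{lem: stationary}. This contradicts \eqref{eq: step}, and (1) is proved.

\medskip

For (2), we may assume that \eqref{eq: last mmp} ends with a log minimal model $X_m$. Then $\overline{D_m}=\PP_0|_S$ by Lemmas \ref{lem: positive} and \ref{lem: restriction}. So it suffices to show that $\PP_0$ is semi-ample$/Z$.

Let $h:W\to X$ be a resolution to which $\Mm$ descends, and put $J:=h^*\Mm_X-\Mm_W$. By the negativity lemma, $J\geq0$ and $\Supp J$ is a union of fibers of $h$. The $\bb$-divisor $\Mm$ descends to $X^0:=X\setminus h(\Supp J)$. Choose $\tau\in(0,1)$ such that $A+\tau\Mm_X$ is ample$/U$. For every prime divisor $Q$ over $X$,
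$$a(Q,X,B,(1-\tau)\Mm)=a(Q,X,B,\Mm)+\tau\mult_Q\overline J,$$
and the last term is positive if the center of $Q$ misses $X^0$. Thus $(X,B,(1-\tau)\Mm)$ is lc, and all its lc centers meet $X^0$.

Apply Lemma \ref{lem: cone} to this g-pair and to $A+\tau\Mm_X$, with the same $L$ and with the identity in place of $f$. We get a line bundle $\hat p:\hat Y\to X$ with zero section $\hat S$, and an lc g-pair on $\hat Y$ over the same $Z$, with $D_{\hat Y}=\hat p^*D$. The open set $\hat p^{-1}(X^0)\setminus\hat S$ is the preimage of an open set $Z^0\subset Z$, and it maps isomorphically onto $Z^0$. It meets every lc center, and the nef part descends to it. The other two hypotheses of Theorem \ref{thm: closure} hold because $\hat Y\to Z$ is an isomorphism over $Z^0$. Hence this g-pair has a good minimal model over $Z$, and $\PP(\hat p^*D/Z)$ is semi-ample$/Z$ by Lemma \ref{lem: positive}.

Finally, $p^*D'$ is the pullback of $\hat p^*D$ under the birational morphism $Y\to\hat Y$. Therefore $\PP_0=\PP(\hat p^*D/Z)$, and (2) follows.
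\end{proof}

\end{document}
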